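\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\title[Spherical and non-spherical exponents]{Spherical and non-spherical exponents\\ of cocompact lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Speh}{\mathrm{Speh}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
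\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
The spectral gap of a cocompact lattice need not be attained on its spherical spectrum. For every even $d\geq 4$ we construct lattices in $\SL_d(\R)$ whose integrability exponent is exactly $4$, while that of the spherical spectrum tends to $2$ as $d$ grows. We also obtain closed hyperbolic $5$-manifolds of arbitrarily large injectivity radius with $b_1>0$ and $\lambda_1>3.77$, and complexes that are Ramanujan on all Iwahori-spherical representations without being completely Ramanujan. All three results come from a parity law for the residual spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article we compare two measures of the spectral gap of a cocompact lattice, and we show that they can differ by a factor close to $2$. We treat the groups $\SL_d(\R)$, then hyperbolic manifolds of dimension $5$ and quotients of buildings.

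Let $G$ be a non-compact simple Lie group with finite centre, $K$ a maximal compact subgroup and $\Gamma$ a cocompact lattice. For an irreducible unitary representation $\tau$ of $G$, let $p(\tau)$ be the infimum of the $p\geq 2$ such that the $K$-finite coefficients of $\tau$ lie in $L^p(G)$. Thus $p(\tau)=2$ when $\tau$ is tempered. Put
$$p(\Gamma)=\sup_{\tau} p(\tau),\qquad p^K(\Gamma)=\sup_{\tau^K\neq 0}p(\tau),$$
where $\tau$ runs over the non-trivial irreducible subrepresentations of $L^2(\Gamma\backslash G)$. The first number governs the rate of mixing on $\Gamma\backslash G$. The second is read off from functions on $\Gamma\backslash G/K$. Exponents of both kinds are used in counting and approximation problems, see \cite{GGN}. Clearly $p^K(\Gamma)\leq p(\Gamma)$, and the problem is whether equality holds.

For the lattices of $\SL_d(\R)$ defined by division algebras there is a reason to expect equality. Their slowly decaying representations are Speh representations, which come from the residual spectrum of $\GL(d)$. These form families that have spherical members, and such members do occur on congruence quotients, cf.\ \cite{BLS} and \cite[\S 7]{Miller}. Nevertheless equality fails. Write
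$$\theta_n=\frac12-\frac1{n^2+1}.$$

\begin{thm}\label{thm:real}
Let $d\geq4$ be even. There are cocompact congruence lattices $\Gamma\subset\SL_d(\R)$, with only central torsion and with $\Gamma\backslash G/K$ of arbitrarily large injectivity radius, such that
$$p(\Gamma)=4\qquad\text{and}\qquad p^K(\Gamma)\leq\frac{2d}{d-4\theta_d}<\frac{2d}{d-2}.$$
\end{thm}

When $4$ divides $d$, the representations of exponent $4$ that we produce are trivial on the centre. As $d$ grows, the ratio $2$ is the largest possible among congruence lattices defined by division algebras over $\Q$, see \S\ref{optimal}.

On a closed hyperbolic $n$-manifold, $n\geq4$, a non-zero harmonic $1$-form gives a representation of exponent $n-1$. So does a Laplace eigenfunction of eigenvalue $n-2$. This eigenvalue belongs to the automorphic dual of the standard arithmetic lattices \cite{BLS}, and it is the lower bound for $\lambda_1$ obtained in \cite{BC}. One may therefore ask whether $b_1>0$ forces $\lambda_1\leq n-2+o(1)$ as the injectivity radius tends to infinity. It does not.

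\begin{thm}\label{thm:hyp}
There are closed orientable hyperbolic $5$-manifolds $M$, of arbitrarily large injectivity radius, such that
$$b_1(M)>0\qquad\text{and}\qquad\lambda_1(M)\geq 4-\left(\frac{35}{74}\right)^2>3.77 .$$
\end{thm}

Recall that the spectrum of hyperbolic $5$-space starts at $4$. Under the Ramanujan conjecture our proofs give $p^K(\Gamma)=2$ and $\lambda_1(M)\geq4$. We do not prove these two statements unconditionally, and we say nothing about odd $d$.

We have not seen the archimedean problem stated as a formal conjecture. For buildings it appears as the comparison between competing definitions of a Ramanujan complex. One requires temperedness of the infinite-dimensional constituents that are spherical \cite{LSV}, or of those that are Iwahori-spherical \cite{Kang,EFMP}, or of all of them. In the last case First \cite{First} calls the complex \emph{completely Ramanujan}. We know of no example in the literature that separates the last two conditions.

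\begin{thm}\label{thm:build}
Let $q\equiv3\pmod 4$ be a prime power, let $d$ be a multiple of $4$ prime to $q$, and let $F=\F_q((1/t))$. There are torsion-free cocompact lattices $\Gamma\subset\PGL_d(F)$, of arbitrarily large injectivity radius, with the following properties. Every infinite-dimensional Iwahori-spherical constituent of $L^2(\Gamma\backslash\PGL_d(F))$ is tempered. Some infinite-dimensional constituent is not tempered.
\end{thm}

The use of local conditions to exclude automorphic forms is not new. Lubotzky, Samuels and Vishne \cite{LSV} remove the whole residual spectrum of $\GL(d)$ by taking maximal level at a place where the algebra ramifies, and they use that spectrum to construct non-Ramanujan complexes. Related mechanisms for unitary groups are in \cite{EFMP,DMZ}. Calegari and Dunfield \cite{CD} exclude cohomological forms on hyperbolic $3$-manifolds by a choice of level. Here we remove only part of the residual spectrum. We pass to a subgroup of index $2$ at each of two ramified places. The Speh representations that survive are then built from cusp forms on $\GL(2)$ with \emph{odd} central character at infinity. Such forms exist, but they never give spherical vectors on a split group.

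\section{Recollections on $\GL(n)$ and its inner forms}

\subsection{}\label{std}
Let $F$ be a local field. We write $\times$ for unitary parabolic induction and $|\cdot|$ for $|\det|$. An irreducible representation $\pi$ of $\GL_n(F)$ is the Langlands quotient of a \emph{standard module}
$$\delta_1|\cdot|^{e_1}\times\dots\times\delta_r|\cdot|^{e_r}\qquad(e_1\geq\dots\geq e_r),$$
where $\delta_i$ is a unitary discrete series representation of $\GL_{n_i}(F)$. The \emph{exponent} $\nu(\pi)\in\R^n$ is obtained by repeating each $e_i$ exactly $n_i$ times. We use the following facts.

(a) In the Grothendieck group, $\pi$ equals its standard module plus an integral combination of standard modules whose exponents are strictly smaller in the dominance order. All of them have the cuspidal support of $\pi$, or its infinitesimal character if $F$ is archimedean \cite[IV.4 and XI.2]{BW}.

(b) A generic unitary $\pi$ is equal to its standard module, and $|e_i|<1/2$ for all $i$ \cite{Tadic,Vogan}. Local components of unitary cuspidal representations are generic and unitary.

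(c) For a local component, at any place, of a unitary cuspidal representation of $\GL(n)$ over $\Q$, one has $|e_i|\leq\theta_n$; see \cite{LRS} and \cite[Prop.~3.3]{MS}. Over a function field these components are tempered \cite{Lafforgue}.

For a generic unitary representation $\mu$ of $\GL_a(F)$, let $u(\mu,m)$ be the unique irreducible quotient of
\begin{equation}\label{speh}
\mu|\cdot|^{\frac{m-1}2}\times\mu|\cdot|^{\frac{m-3}2}\times\dots\times\mu|\cdot|^{\frac{1-m}2}.
\end{equation}
If $\mu$ is supercuspidal, $\St(\mu,m)$ denotes the square-integrable subrepresentation of \eqref{speh}.

If $\mu$ is a representation of $\GL_2(F)$ with central character $\omega_\mu$, we call
$$\varepsilon(\mu)=\omega_\mu(-1)$$
its \emph{sign}. The sign does not change when $\mu$ is twisted by a character.

\medskip
\noindent{\it Example.} Let $F=\R$. The discrete series representation $D_\kappa$ of weight $\kappa\geq 2$ has sign $(-1)^\kappa$. A complementary series $\chi|\cdot|^s\times\chi|\cdot|^{-s}$ has sign $+1$. So a generic unitary representation of sign $-1$ is tempered. It is either a unitary principal series or a unitary twist of some $D_\kappa$ with $\kappa\geq3$ odd.

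\subsection{The global correspondence}\label{global}
Let $k$ be a global field with ring of ad\`eles $\A$. By \cite{MW}, the representations in the discrete spectrum of $\GL_d(\A)$ are the
$$\Speh(\mu,m)=\bigotimes_v u(\mu_v,m),$$
where $d=am$ and $\mu$ is a unitary cuspidal representation of $\GL_a(\A)$.

Let $D$ be a central division algebra of degree $d$ over $k$. At each place $v$ the Jacquet--Langlands correspondence gives an additive map $\LJ_v$ from the Grothendieck group of $\GL_d(k_v)$ to that of $D_v^\times$. We need three cases.
\begin{itemize}
\item If $D_v$ is split, $\LJ_v$ is the identity.
\item If $D_v$ is a non-archimedean division algebra, $\LJ_v$ kills the properly induced standard modules. It sends an essentially square-integrable $\sigma$ to an irreducible representation $\JL(\sigma)$. The map $\JL$ is a bijection and commutes with twists.
\item If $D_v=M_2(\HH)$, then $\LJ_v$ sends $D_{\kappa_1}|\cdot|^{s_1}\times D_{\kappa_2}|\cdot|^{s_2}$ to $V_{\kappa_1-1}\Nrd^{s_1}\times V_{\kappa_2-1}\Nrd^{s_2}$, and it kills the other standard modules. Here $V_j$ is the irreducible representation of $\HH^\times/\R_{>0}$ of dimension $j$. This map preserves infinitesimal characters.
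\end{itemize}

\begin{thm}[Badulescu, Renard, Roche \cite{Bad,BR,BRo}]\label{thm:JL}
The irreducible automorphic representations $\pi$ of $D^\times(\A)$ with unitary central character are in bijection with the representations $\Pi=\Speh(\mu,m)$ such that $\LJ_v(\Pi_v)\neq0$ for every $v$. The bijection is characterized by $\pi_v=\pm\LJ_v(\Pi_v)$ for every $v$.
\end{thm}

We call $\Pi$ the \emph{transfer} of $\pi$. The next lemma is a special case of the local results of \cite{Bad}. We include the short argument.

\begin{lem}\label{lem:div}
Suppose that $D_v$ is a non-archimedean division algebra. Let $d=am$ with $m\geq2$, and let $\mu$ be a generic unitary representation of $\GL_a(k_v)$. Then $\LJ_v(u(\mu,m))\neq0$ if and only if $\mu$ is supercuspidal. In that case
$$\LJ_v(u(\mu,m))=\pm\JL(\St(\mu,m)).$$
\end{lem}

\begin{proof}
Suppose that $\LJ_v(u(\mu,m))\neq 0$. By \ref{std}(a), $u(\mu,m)$ has the cuspidal support of an essentially square-integrable representation. This support is therefore a segment $\{\rho,\rho|\cdot|,\rho|\cdot|^2,\dots\}$, and it has no repetition. On the other hand it is the union of $m\geq2$ consecutive shifts of the support of $\mu$.

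Write $\mu=\delta_1|\cdot|^{e_1}\times\dots\times\delta_r|\cdot|^{e_r}$ as in \ref{std}(b). If some $\delta_i$ were not supercuspidal, the support of $\mu$ would contain two elements differing by $|\cdot|$, and this would create a repetition. So the $\delta_i|\cdot|^{e_i}$ are supercuspidal, and they differ from one another by integral powers of $|\cdot|$. Since $|e_i-e_j|<1$, they are all equal. Hence $r=1$.

Conversely, let $\mu$ be supercuspidal. The only essentially square-integrable representation with the support of $u(\mu,m)$ is $\St(\mu,m)$. Its coefficient in the expansion of $u(\mu,m)$ in standard modules is $(-1)^{m-1}$, by \cite[\S 9]{Zel}.
\end{proof}

\subsection{Level zero}\label{zero}
Keep $D_v$ a division algebra. Let $q_v$ be the cardinality of the residue field of $k_v$, let $\OO_v$ be the maximal order of $D_v$, and let $\mathfrak P$ be its maximal ideal. Then $\OO_v/\mathfrak P=\F_{q_v^d}$.

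Let $\pi'$ be an irreducible representation of $D_v^\times$ that is trivial on $1+\mathfrak P$. The characters of $\F_{q_v^d}^\times$ occurring in $\pi'$ form a single Frobenius orbit $\{\xi,\xi^{q_v},\dots\}$. If this orbit has $f$ elements, then $\xi$ is the composite of the norm with a regular character $\vartheta$ of $\F_{q_v^f}^\times$.

By Silberger and Zink \cite{SZ}, see also \cite{BH}, we have
$$\pi'=\JL(\St(\rho,d/f)),$$
where $\rho$ is a supercuspidal representation of $\GL_f(k_v)$ containing the inflation of the cuspidal representation of $\GL_f(\F_{q_v})$ attached to $\vartheta$. We say that $\rho$ has \emph{level zero and parameter $\vartheta$}. Every such $\rho$ arises in this way. When $f=2$ we have $\varepsilon(\rho)=\vartheta(-1)$.

\section{The lattices}

\subsection{}\label{cases}
From now on $d=2b\geq4$. The field $k$ is $\Q$ or $\F_q(t)$, the ring $\oo$ is $\Z$ or $\F_q[t]$, and $\infty$ is the place at infinity. Let $v_1,v_2$ be two finite places whose residue fields have cardinalities
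$$q_1\equiv1\pmod4,\qquad q_2\equiv3\pmod4 .$$
We take $v_2=7$ if $k=\Q$, and $v_2=(t)$ otherwise. The place $v_1$ will be chosen in Lemma~\ref{lem:inj}.

The algebra $D$ has degree $d$ and is split outside $\{v_1,v_2,\infty\}$. Its invariants at $(v_1,v_2,\infty)$ are given in the following three cases.
\begin{itemize}
\item[(R)] $k=\Q$, and the invariants are $(1/d,-1/d,0)$.
\item[(H)] $k=\Q$, $d=4$, and the invariants are $(1/4,1/4,1/2)$.
\item[(F)] $k=\F_q(t)$, with $q$ and $d$ as in Theorem~\ref{thm:build}, and the invariants are $(1/d,-1/d,0)$.
\end{itemize}
Let $\G$ be the group of elements of reduced norm $1$ in $D$, and put $G=\G(k_\infty)$. In the three cases $G$ is $\SL_d(\R)$, $\SL_2(\HH)=\mathrm{Spin}(5,1)$ and $\SL_d(\F_q((1/t)))$.

Fix a maximal $\oo$-order $\OO$ in $D$. For a finite place $v\neq v_1,v_2$, put $U_v=\G(k_v)\cap\OO_v\cong\SL_d(\oo_v)$.

For $v=v_1$ or $v_2$, reduction modulo $\mathfrak P$ maps $\G(k_v)$ onto the kernel of the norm from $\F_{q_v^d}$ to $\F_{q_v}$, namely
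$$T_v=\{x^{q_v-1}\;:\;x\in\F_{q_v^d}^\times\}.$$
This group is cyclic, and its order is even because $d$ is even. Let $U_v\subset\G(k_v)$ be the inverse image of the subgroup of squares of $T_v$. It has index $2$ in $\G(k_v)$ and is normal in $D_v^\times$.

Finally put $U=\prod_{v\neq\infty}U_v$ and
$$\Gamma=\G(k)\cap U.$$
This is a cocompact congruence lattice in $G$. By strong approximation,
$$\Gamma\backslash G=\G(k)\backslash\G(\A)/U,$$
and $\Gamma$ has index $4$ in the group of units of norm $1$ of $\OO$.

\begin{lem}\label{lem:inj}
Let $R\geq1$. One can choose $v_1$ so that every non-central element of $\Gamma$ has an eigenvalue of absolute value greater than $R$ at $\infty$.
\end{lem}

\begin{proof}
The reduced characteristic polynomial of $\gamma\in\Gamma$ has coefficients in $\oo$. Suppose that all its roots have absolute value at most $R$. Then the minimal polynomial of $\gamma$ belongs to a finite set of irreducible polynomials of degree dividing $d$, and this set does not depend on $D$. These polynomials are separable, since the characteristic of $k$ does not divide $d$.

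By Chebotarev's theorem there is a finite place $v_1\neq v_2$, of odd residue characteristic, such that all these polynomials and $X^2+1$ split over $k_{v_1}$. In particular $q_1\equiv1\pmod4$. If $\gamma$ were not central, $k(\gamma)\otimes k_{v_1}$ would be a product of at least two fields inside the division algebra $D_{v_1}$. This is impossible.
\end{proof}

With this choice the torsion of $\Gamma$ is central. Moreover each non-central element moves every point of the symmetric space, or of the building, by at least $c\log R$, where $c>0$ depends only on $G$. This proves the assertions on torsion and injectivity radius in the three theorems.

\subsection{}
We say that an automorphic representation $\pi$ as in Theorem~\ref{thm:JL} has \emph{level $U$} if $\pi_v^{U_v}\neq0$ for every finite place $v$. The centre of $D_\infty^\times$ and $G$ together generate a subgroup of finite index. So the restriction of $\pi_\infty$ to $G$ is a finite sum of irreducible representations, conjugate under $D_\infty^\times$.

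\begin{lem}\label{lem:res}
\begin{enumerate}
\item Every irreducible subrepresentation of $L^2(\Gamma\backslash G)$ is a constituent of $\pi_\infty|_G$ for some $\pi$ of level $U$.
\item If $\pi$ has level $U$, some constituent of $\pi_\infty|_G$ occurs in $L^2(\Gamma\backslash G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Z_0\subset k_\infty^\times$ be $\R_{>0}$ or $t^{\Z}$. The space $X=D^\times Z_0\backslash D^\times(\A)$ is compact and contains $\G(k)\backslash\G(\A)$ as a closed subset. Finite sums of smooth vectors in the irreducible subrepresentations of $L^2(X)$ are dense in $C(X)$. Their restrictions are therefore dense in $L^2(\G(k)\backslash\G(\A))$.

Let $\tau\subset L^2(\Gamma\backslash G)$ be irreducible. There are then a $\pi$ and a smooth pure tensor $w_\infty\otimes w^\infty\in\pi$ whose restriction is not orthogonal to $\tau$. Averaging over $U$, we may assume that $w^\infty$ is $U$-invariant. Hence $\pi$ has level $U$. Restriction of $w\otimes w^\infty$, followed by projection onto $\tau$, is a non-zero $G$-equivariant map on the smooth vectors $w$ of $\pi_\infty$. So $\tau$ is a constituent of $\pi_\infty|_G$.

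(2) The ring $\oo$ is principal. The Hasse--Schilling norm theorem and strong approximation therefore give $D^\times(\A)=D^\times\,D_\infty^\times\,\widehat\OO^\times$. A non-zero $U$-invariant smooth pure tensor in $\pi$ is thus non-zero at some point of $D_\infty^\times\widehat\OO^\times$. Its right translate by this point is non-zero at $1$. The translate is still $U$-invariant, because $\widehat\OO^\times$ normalizes $U$. Restriction to $\Gamma\backslash G$ now gives a non-zero $G$-equivariant map on the smooth vectors of $\pi_\infty$.
\end{proof}

\section{A parity law for the residual spectrum}

This section proves the following two propositions, valid in the three cases of \S\ref{cases}.

\begin{prop}\label{prop:parity}
Let $\pi$ have level $U$ and let $\Pi$ be its transfer. Then one of the following holds.
\begin{enumerate}
\item $\Pi$ is a character.
\item $\Pi$ is cuspidal.
\item $\Pi=\Speh(\mu,b)$, where $\mu$ is cuspidal on $\GL(2)$ and $\varepsilon(\mu_\infty)=-1$.
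\end{enumerate}
\end{prop}

\begin{prop}\label{prop:exist}
The third possibility occurs for some $\pi$ of level $U$. If $k=\Q$, it occurs with $\mu_\infty=D_3$.
\end{prop}

We begin with two local lemmas.

\begin{lem}\label{lem:ram}
Let $v=v_1$ or $v_2$. Let $d=am$, let $\mu$ be a unitary supercuspidal representation of $\GL_a(k_v)$, and put $\pi'=\JL(\St(\mu,m))$.
\begin{enumerate}
\item If $\pi'$ has a non-zero $U_v$-fixed vector, then either $a=1$, or
$$a=2\quad\text{and}\quad\varepsilon(\mu)=(-1)^{(q_v+1)/2}.$$
\item If $a=2$ and $\mu$ has level zero and parameter $\vartheta$, with $\vartheta^{q_v-1}$ of order $2$, then $\pi'$ is trivial on $U_v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $U_v$ is normal in $D_v^\times$, so $\pi'$ is trivial on it. It contains the kernel of $\Nrd$ on $1+\mathfrak P$. By Schur's lemma, $1+\mathfrak P$ then acts through $\chi\circ\Nrd$ for some unitary character $\chi$ of $k_v^\times$. Twisting by $\chi^{-1}$ changes neither the hypothesis nor the conclusion. So we may assume that $\pi'$ is trivial on $1+\mathfrak P$. In the notation of \S\ref{zero}, we then have $a=f$ and $\mu=\rho$.

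Triviality on $U_v$ means that $\xi^{2(q_v-1)}=1$. If $\xi^{q_v-1}=1$, then $f=1$. Otherwise $\xi^{q_v-1}$ has order $2$. Since $q_v+1$ is even, this gives $\xi^{q_v^2-1}=1$. Hence $f=2$, and $\vartheta^{q_v-1}$ is the quadratic character of $\F_{q_v^2}^\times$. Choose $x\in\F_{q_v^2}$ with $x^{q_v-1}=-1$. Identifying the values $\pm1$ in $\C$ and in $\F_{q_v^2}$, we get
$$\varepsilon(\mu)=\vartheta(-1)=\vartheta^{q_v-1}(x)=x^{(q_v^2-1)/2}=(-1)^{(q_v+1)/2}.$$

(2) By \S\ref{zero}, $\pi'$ is trivial on $1+\mathfrak P$, and each character $\xi$ occurring in it satisfies $\xi^{2(q_v-1)}=1$.
\end{proof}

\begin{lem}\label{lem:iw}
Let $v$ be a non-archimedean place and $\mu$ a generic unitary representation of $\GL_2(k_v)$. If $u(\mu,b)$ has a non-zero vector fixed by an Iwahori subgroup of $\SL_d(k_v)$, then $\varepsilon(\mu)=1$.
\end{lem}

\begin{proof}
The corresponding Iwahori subgroup of $\GL_d(k_v)$ acts on the fixed space through the determinant. After twisting $\mu$ by a character, we may assume that it fixes a non-zero vector. The cuspidal support of $u(\mu,b)$ then consists of unramified characters \cite{Casselman}. The same is true for $\mu$, so $\omega_\mu$ is unramified.
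\end{proof}

\subsection{Proof of Proposition \ref{prop:parity}}
Write $\Pi=\Speh(\mu,m)$ with $d=am$. We may assume that $m\geq2$ and $a\geq2$.

By Lemma~\ref{lem:div}, each $\mu_{v_i}$ is supercuspidal and $\pi_{v_i}=\JL(\St(\mu_{v_i},m))$. Lemma~\ref{lem:ram} gives $a=2$, so $m=b$, and
$$\varepsilon(\mu_{v_1})=-1,\qquad\varepsilon(\mu_{v_2})=+1 .$$
At any other finite place, $u(\mu_v,b)$ has a vector fixed by $\SL_d(\oo_v)$. So $\varepsilon(\mu_v)=1$ by Lemma~\ref{lem:iw}. The central character of $\mu$ is trivial on $-1\in k^\times$, hence $\prod_v\varepsilon(\mu_v)=1$. Therefore $\varepsilon(\mu_\infty)=-1$. \qed

\subsection{}
For $i=1,2$, choose a character $\vartheta_i$ of $\F_{q_i^2}^\times$ such that $\vartheta_i^{q_i-1}$ has order $2$. It exists because $2(q_i-1)$ divides $q_i^2-1$. Let $\sigma_i$ be the associated cuspidal representation of $\GL_2(\F_{q_i})$. It has dimension $q_i-1$, and its character has absolute value at most $2$ on regular semisimple elements. As computed above, $\sigma_1(-1)=-1$ and $\sigma_2(-1)=1$.

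\begin{lem}\label{lem:mu}
There is a unitary cuspidal representation $\mu$ of $\GL_2(\A)$ with the following properties. It is unramified at the finite places other than $v_1,v_2$. Each $\mu_{v_i}$ is supercuspidal of level zero, with a parameter whose $(q_i-1)$-th power has order $2$. If $k=\Q$, then $\mu_\infty=D_3$.
\end{lem}

\begin{proof}
Suppose first that $k=\Q$, and put $N=q_1q_2$. Consider the $\SL_2(\Z)$-module
$$V=\C^2\otimes\sigma_1\otimes\sigma_2 .$$
The element $-1$ acts trivially, so $V$ is a module for $\mathrm{PSL}_2(\Z)=\langle s\rangle*\langle r\rangle$. We lift $s$ and $r$ to elements of orders $4$ and $3$ in $\SL_2(\Z)$. The Mayer--Vietoris sequence gives
$$\dim H^1(\SL_2(\Z),V)\geq\dim V-\dim V^s-\dim V^r .$$
The trace of $s$ on $\C^2$ is zero, so $\dim V^s=\frac12\dim V$. The elements $r^{\pm1}$ have trace $-1$ on $\C^2$ and are regular semisimple modulo $q_1$ and $q_2$. So $\dim V^r\leq\frac13(\dim V+8)$. Since $\dim V=12(q_1-1)\geq48$, we obtain
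$$\dim H^1(\SL_2(\Z),V)\geq\tfrac16\dim V-\tfrac83>0 .$$

The matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts on $\sigma_i$ with eigenvalues the non-trivial $q_i$-th roots of unity. It therefore has no eigenvalue $1$ on $V$, and all this cohomology is parabolic. The restriction of $\sigma_i$ to $\SL_2(\F_{q_i})$ is self-dual, since it depends only on the restriction of $\vartheta_i$ to the elements of norm $1$, which is quadratic. By the Eichler--Shimura isomorphism \cite[Ch.~8]{Shimura}, the space of cusp forms $S_3(\Gamma(N))$ thus contains an irreducible constituent of $\sigma_1\otimes\sigma_2$ restricted to $\SL_2(\Z/N\Z)$.

Pass to the ad\`eles. We obtain a cuspidal $\mu$ with $\mu_\infty=D_3$, unramified away from $N$, such that $\mu_{v_i}$ contains the inflation of an irreducible representation $\sigma_i'$ of $\GL_2(\F_{q_i})$ sharing a constituent with $\sigma_i$ on $\SL_2(\F_{q_i})$. By Clifford theory, $\sigma_i'$ is a twist of $\sigma_i$ by a character of the determinant. Such a twist is cuspidal and does not change $\vartheta_i^{q_i-1}$. So $\mu$ has the required properties.

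Suppose now that $k=\F_q(t)$. Define $\phi=\prod_v\phi_v$ on $\GL_2(\A)$ as follows. At $v_i$, take the character of $\sigma_i$, inflated to $\GL_2(\oo_{v_i})$ and extended by zero. At $\infty$, take the characteristic function of the first principal congruence subgroup. Elsewhere, take that of $\GL_2(\oo_v)$. Put
$$P(g)=\sum_{\gamma\in\GL_2(k)}\phi(\gamma g).$$
Only $\gamma=1$ contributes to $P(1)$, so $P(1)\neq0$. The function $P$ is cuspidal, since $\phi_{v_1}$ is a cusp form. It has compact support modulo $\GL_2(k)$, so its integral over the centre against some unitary id\`ele class character is a non-zero cusp form. Any irreducible component of the representation generated by this form is a suitable $\mu$.
\end{proof}

In case (H) we also need the transfer at infinity. There $K=\Sp(2)$. We write $\mathfrak p$ for the $5$-dimensional representation of $K$ on the complexified tangent space of hyperbolic space.

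\begin{lem}\label{lem:H}
In case {\rm (H)}, the representation $u(D_3,2)$ has the infinitesimal character of the trivial representation. The $K$-type $\mathfrak p$ has multiplicity $1$ in the virtual representation $\LJ_\infty(u(D_3,2))$, which is therefore non-zero.
\end{lem}

\begin{proof}
The infinitesimal character is $(\frac32,\frac12,-\frac12,-\frac32)$. There are three ways to group these four numbers in pairs. So exactly three standard modules with this infinitesimal character are not killed by $\LJ_\infty$:
$$D_2|\cdot|\times D_2|\cdot|^{-1},\qquad D_3|\cdot|^{1/2}\times D_3|\cdot|^{-1/2},\qquad D_4\times D_2 .$$
They are listed by decreasing exponent, and the second is the standard module of $u(D_3,2)$. By \ref{std}(a), for some $n\in\Z$,
$$\LJ_\infty(u(D_3,2))=\big(V_2\Nrd^{1/2}\times V_2\Nrd^{-1/2}\big)+n\,(V_3\times V_1).$$
The restriction of $\mathfrak p$ to $\Sp(1)\times\Sp(1)$ is $(V_2\otimes V_2)\oplus(V_1\otimes V_1)$. By Frobenius reciprocity, $\mathfrak p$ occurs once in the first term and does not occur in the second.
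\end{proof}

\subsection{Proof of Proposition \ref{prop:exist}}
Take $\mu$ from Lemma~\ref{lem:mu} and put $\Pi=\Speh(\mu,b)$. By Lemmas~\ref{lem:div} and~\ref{lem:H}, $\LJ_v(\Pi_v)\neq0$ at every place. So $\Pi$ is the transfer of some $\pi$. By Lemma~\ref{lem:ram}(2), $\pi_{v_i}$ is trivial on $U_{v_i}$. At the other finite places $\pi_v$ is unramified. Hence $\pi$ has level $U$, and Proposition~\ref{prop:parity} gives $\varepsilon(\mu_\infty)=-1$. \qed

\section{Proof of Theorem \ref{thm:real}}

We are in case (R). Let $\nu=(\nu_1\geq\dots\geq\nu_d)$ have sum zero, and put
$$\delta(\nu)=\max_{1\leq j<d}\ \frac{\nu_1+\dots+\nu_j}{j(d-j)/2}.$$
The denominator is the corresponding partial sum for the half-sum of positive roots $\rho$. It is concave in $j$, while the numerator is affine along each block of equal $\nu_j$. So, for $\nu\neq 0$, the maximum is attained at the end of a block. The following formula is classical.

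\begin{lem}\label{lem:p}
Let $\pi$ be an infinite-dimensional irreducible unitary representation of $\GL_d(\R)$, with exponent $\nu$. Every constituent $\tau$ of its restriction to $\SL_d(\R)$ satisfies
$$p(\tau)=\frac{2}{1-\delta(\nu)} .$$
\end{lem}

\begin{proof}
The constituents are conjugate, so they have the same $p$. On the closed positive chamber, the $K$-finite coefficients of the standard module are bounded by a polynomial times $e^{(\nu-\rho)(H)}$ \cite[Ch.~VII]{Knapp}. The Haar density is $O(e^{2\rho(H)})$. This gives the upper bound for $p(\tau)$.

By Langlands' lemma, the asymptotic expansion of the coefficients of $\pi$ has an exponent whose real part equals $\nu-\rho$ on the centre of the Levi subgroup given by the blocks of $\nu$ \cite[Ch.~VII]{Knapp}. The $L^p$ criterion \cite[Thm.~8.48]{Knapp}, applied to the fundamental coweights at the ends of blocks, gives the lower bound.
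\end{proof}

\subsection{}\label{bounds}
Let $\tau\subset L^2(\Gamma\backslash G)$ be irreducible and non-trivial. Choose $\pi$ as in Lemma~\ref{lem:res}(1), with transfer $\Pi$. Then $\pi_\infty=\Pi_\infty$, and $\Pi$ is not a character. Two cases of Proposition~\ref{prop:parity} remain.

Suppose that $\Pi$ is cuspidal. By \ref{std}(c), $\nu_1+\dots+\nu_j\leq\theta_d\min(j,d-j)$. Hence
$$\delta(\nu)\leq\frac{4\theta_d}{d},\qquad p(\tau)\leq\frac{2d}{d-4\theta_d}<\frac{2d}{d-2}\leq4 .$$

Suppose that $\Pi=\Speh(\mu,b)$ with $\varepsilon(\mu_\infty)=-1$. By the example in \S\ref{std}, $\mu_\infty$ is tempered. So
$$\nu=\left(\tfrac{b-1}2,\tfrac{b-1}2,\tfrac{b-3}2,\tfrac{b-3}2,\dots,\tfrac{1-b}2,\tfrac{1-b}2\right).$$
For $j=2i$, the numerator in $\delta(\nu)$ is $i(b-i)$ and the denominator is $2i(b-i)$. Thus $\delta(\nu)=1/2$ and $p(\tau)=4$.

In this second case $\tau$ is not spherical. Indeed, an $\SO(d)$-fixed vector of $u(\mu_\infty,b)$ lifts to an $\SO(d)$-fixed function $\varphi$ in the induced representation \eqref{speh}. By the Iwasawa decomposition, $\varphi$ is determined by $\varphi(1)$. The element
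$$\mathrm{diag}(-1,-1,1,\dots,1)$$
lies both in $\SO(d)$ and in the Levi subgroup $\GL_2(\R)^b$. It therefore fixes $\varphi(1)$, and it also multiplies it by $\varepsilon(\mu_\infty)=-1$. Hence $\varphi=0$.

We have shown that $p(\Gamma)\leq4$ and that $p^K(\Gamma)\leq 2d/(d-4\theta_d)$. The second case occurs, by Proposition~\ref{prop:exist} and Lemma~\ref{lem:res}(2). So $p(\Gamma)=4$. In that case $-1\in G$ acts by $\varepsilon(\mu_\infty)^b$, which equals $1$ when $4$ divides $d$. \qed

\subsection{}\label{optimal}
Let $d>4$, and let $\Gamma'$ be any congruence lattice in $\SL_d(\R)$ defined by a division algebra of degree $d$ over $\Q$. The proof of Lemma~\ref{lem:res}(1) applies to $\Gamma'$. So each non-trivial constituent of $L^2(\Gamma'\backslash G)$ comes from some $u(\mu_\infty,m)$, with $a=d/m\geq2$.

The exponent of this representation is a sum $\nu'+\nu''$. Here $\nu'$ consists of $\frac{m-1}2,\dots,\frac{1-m}2$, each repeated $a$ times. The entries of $\nu''$ have sum zero and absolute value less than $1/2$. The computations of \S\ref{bounds} give
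$$\delta(\nu)\leq\frac1a+\frac2d\leq\frac12+\frac2d,\qquad\text{hence}\qquad p(\Gamma')\leq\frac{4d}{d-4}.$$
Since $p^K(\Gamma')\geq2$, the ratio $p(\Gamma')/p^K(\Gamma')$ is at most $2+O(1/d)$. Theorem~\ref{thm:real} attains this value asymptotically.

\section{Proof of Theorem \ref{thm:hyp}}

We are in case (H). Let $M=\Gamma\backslash G/K$, with curvature $-1$. By Lemma~\ref{lem:inj}, $M$ is a closed manifold whose injectivity radius is as large as we wish. It is orientable because $G$ is connected. Since $\GL_2(\HH)=\R_{>0}\,G$, each $\pi_\infty$ is irreducible on $G$.

We write the infinitesimal character of a representation $\tau$ of $G$ as a vector $\Lambda\in\C^4$ of sum zero. By Kuga's lemma \cite[II.2]{BW}, the Laplacian acts on the differential forms attached to $\tau$ by
\begin{equation}\label{casimir}
\lambda=5-(\Lambda_1^2+\Lambda_2^2+\Lambda_3^2+\Lambda_4^2).
\end{equation}
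In particular, if $\Lambda=(y+\frac12,\,y-\frac12,\,-y+\frac12,\,-y-\frac12)$, then $\lambda=4-4y^2$.

\subsection{The first Betti number}
Take $\pi$ from Proposition~\ref{prop:exist}, with $\mu_\infty=D_3$. By Lemma~\ref{lem:H}, $\pi_\infty$ contains $\mathfrak p$, and \eqref{casimir} gives $\lambda=0$. By Lemma~\ref{lem:res}(2), $\pi_\infty$ occurs in $L^2(\Gamma\backslash G)$. So $M$ carries a non-zero harmonic $1$-form.

\subsection{The first eigenvalue}
Let $\lambda>0$ be a Laplace eigenvalue on functions. It comes from a spherical $\pi_\infty$, with $\pi$ of level $U$. Let $\Pi$ be the transfer of $\pi$. It is not a character, since that would give $\lambda=0$ in \eqref{casimir}.

Suppose that $\Pi=\Speh(\mu,2)$ with $\varepsilon(\mu_\infty)=-1$. Let $(y,-y)$ be the infinitesimal character of $\mu_\infty$ on $\SL_2(\R)$. Then $\lambda=4-4y^2$. By the example in \S\ref{std}, either $y$ is purely imaginary, or $y=\pm(\kappa-1)/2$ with $\kappa\geq3$ odd. The second possibility gives $\lambda\leq0$. Hence $\lambda\geq4$.\footnote{This is where the parity law is used. The weight $\kappa=2$, which it excludes, corresponds to $\lambda=3$.}

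Suppose that $\Pi$ is cuspidal. Then $\Pi_\infty$ is a standard module by \ref{std}(b), and $\LJ_\infty$ does not kill it. So
$$\Pi_\infty=D_{\kappa_1}|\cdot|^{s_1}\times D_{\kappa_2}|\cdot|^{s_2},\qquad\mathrm{Re}(s_1+s_2)=0,$$
and $\pi_\infty$ is induced from $V_{\kappa_1-1}\Nrd^{s_1}\otimes V_{\kappa_2-1}\Nrd^{s_2}$. Since $\pi_\infty$ is spherical, $\kappa_1=\kappa_2=2$. Hence
$$\lambda=4-(s_1-s_2)^2\geq4-(2\,\mathrm{Re}\,s_1)^2 ,$$
the inequality following by taking real parts.

By Kim's theorem \cite[Thm.~A]{Kim}, $\wedge^2\Pi_\infty$ is the archimedean component of a representation of $\GL_6(\A)$ unitarily induced from unitary cuspidal representations. The number $2\,\mathrm{Re}\,s_1$ is an entry of its exponent. So \ref{std}(c) gives $|2\,\mathrm{Re}\,s_1|\leq\theta_6=35/74$. This proves the theorem. \qed

\section{Proof of Theorem \ref{thm:build}}

We are in case (F), and $G=\SL_d(F)$.

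\subsection{}\label{SL}
Let $\tau\subset L^2(\Gamma\backslash G)$ be irreducible and non-trivial, with a non-zero vector fixed by an Iwahori subgroup of $G$. Choose $\pi$ as in Lemma~\ref{lem:res}(1). Its transfer is not a character. By Lemma~\ref{lem:iw} at the place $\infty$, the transfer is not of the third kind in Proposition~\ref{prop:parity}. It is therefore cuspidal, and $\tau$ is tempered by \ref{std}(c).

On the other hand, Proposition~\ref{prop:exist} and Lemma~\ref{lem:res}(2) give a constituent $\tau_0$ of $u(\mu_\infty,b)|_G$ that occurs in $L^2(\Gamma\backslash G)$. Here $\mu_\infty$ is tempered and $b\geq2$. So the exponent of $u(\mu_\infty,b)$ is non-zero, and it differs from that of a character. Thus $\tau_0$ is infinite-dimensional and not tempered.

The representation $\tau_0$ is trivial on the centre of $G$. Indeed, the order of a central element $\zeta$ divides both $d=2b$ and $q-1$. Since $4\nmid q-1$ and $b$ is even, this order divides $b$. So $\zeta$ acts by $\omega_{\mu_\infty}(\zeta)^b=1$.

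\subsection{}
Let $\overline G$ and $\overline\Gamma$ be the images of $G$ and $\Gamma$ in $\PGL_d(F)$. The group $\overline G$ is normal of finite index. By Lemma~\ref{lem:inj}, $\overline\Gamma$ is torsion-free and its injectivity radius is as large as we wish. We have
$$L^2(\overline\Gamma\backslash\PGL_d(F))=\mathrm{ind}_{\overline G}^{\PGL_d(F)}L^2(\overline\Gamma\backslash\overline G).$$
So an irreducible representation $\sigma$ of $\PGL_d(F)$ occurs on the left if and only if some constituent of $\sigma|_{\overline G}$ occurs in $L^2(\overline\Gamma\backslash\overline G)$.

The constituents of $\sigma|_{\overline G}$ are conjugate under $\PGL_d(F)$. They are tempered exactly when $\sigma$ is, and trivial exactly when $\sigma$ is a character. The Iwahori subgroups of $G$ form a single $G$-conjugacy class, which is stable under $\PGL_d(F)$. Hence all these constituents are Iwahori-spherical if $\sigma$ is. The theorem, for the lattice $\overline\Gamma$, now follows from \S\ref{SL}. \qed

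\begin{thebibliography}{99}

\bibitem{Bad} A.~I. Badulescu, Global Jacquet--Langlands correspondence, multiplicity one and classification of automorphic representations (with an appendix by N.~Grbac), \emph{Invent. Math.} \textbf{172} (2008), 383--438.

\bibitem{BR} A.~I. Badulescu and D.~Renard, Unitary dual of $\GL(n)$ at archimedean places and global Jacquet--Langlands correspondence, \emph{Compos. Math.} \textbf{146} (2010), 1115--1164.

\bibitem{BRo} A.~I. Badulescu and P.~Roche, Global Jacquet--Langlands correspondence for division algebras in characteristic $p$, \emph{Int. Math. Res. Not.} (2017), 2172--2206.

\bibitem{BC} N.~Bergeron and L.~Clozel, Quelques cons\'equences des travaux d'Arthur pour la topologie des vari\'et\'es hyperboliques, \emph{Invent. Math.} \textbf{192} (2013), 505--532.

\bibitem{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

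\bibitem{BLS} M.~Burger, J.-S. Li and P.~Sarnak, Ramanujan duals and automorphic spectrum, \emph{Bull. Amer. Math. Soc.} \textbf{26} (1992), 253--257.

\bibitem{BH} C.~J. Bushnell and G.~Henniart, Explicit functorial correspondences for level zero representations of $p$-adic linear groups, \emph{J. Number Theory} \textbf{131} (2011), 309--331.

\bibitem{CD} F.~Calegari and N.~M. Dunfield, Automorphic forms and rational homology $3$-spheres, \emph{Geom. Topol.} \textbf{10} (2006), 295--329.

\bibitem{Casselman} W.~Casselman, The unramified principal series of $p$-adic groups. I, \emph{Compos. Math.} \textbf{40} (1980), 387--406.

\bibitem{DMZ} R.~Dalal, A.~M\'inguez and J.~Zou, Ramanujan complexes from unitary groups over number fields, arXiv:2603.06156.

\bibitem{EFMP} S.~Evra, B.~Feigon, K.~Maurischat and O.~Parzanchevski, Ramanujan bigraphs, arXiv:2312.06507.

\bibitem{First} U.~A. First, The Ramanujan property for simplicial complexes, arXiv:1605.02664.

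\bibitem{GGN} A.~Ghosh, A.~Gorodnik and A.~Nevo, Diophantine approximation and automorphic spectrum, \emph{Int. Math. Res. Not.} (2013), 5002--5058.

\bibitem{Kang} M.-H. Kang, Riemann hypothesis and strongly Ramanujan complexes from $\GL_n$, \emph{J. Number Theory} \textbf{161} (2016), 281--297.

\bibitem{Kim} H.~H. Kim, Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$, \emph{J. Amer. Math. Soc.} \textbf{16} (2003), 139--183.

\bibitem{Knapp} A.~W. Knapp, \emph{Representation theory of semisimple groups}, Princeton Univ. Press, 1986.

\bibitem{Lafforgue} L.~Lafforgue, Chtoucas de Drinfeld et correspondance de Langlands, \emph{Invent. Math.} \textbf{147} (2002), 1--241.

\bibitem{LSV} A.~Lubotzky, B.~Samuels and U.~Vishne, Ramanujan complexes of type $\tilde A_d$, \emph{Israel J. Math.} \textbf{149} (2005), 267--299.

\bibitem{LRS} W.~Luo, Z.~Rudnick and P.~Sarnak, On the generalized Ramanujan conjecture for $\GL(n)$, Proc. Sympos. Pure Math. \textbf{66}, Part 2, Amer. Math. Soc., 1999, 301--310.

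\bibitem{Miller} S.~D. Miller, The highest lowest zero and other applications of positivity, \emph{Duke Math. J.} \textbf{112} (2002), 83--116.

\bibitem{MW} C.~M{\oe}glin and J.-L. Waldspurger, Le spectre r\'esiduel de $\GL(n)$, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{22} (1989), 605--674.

\bibitem{MS} W.~M\"uller and B.~Speh, Absolute convergence of the spectral side of the Arthur trace formula for $\GL_n$, \emph{Geom. Funct. Anal.} \textbf{14} (2004), 58--93.

\bibitem{Shimura} G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton Univ. Press, 1971.

\bibitem{SZ} A.~J. Silberger and E.-W. Zink, An explicit matching theorem for level zero discrete series of unit groups of $p$-adic simple algebras, \emph{J. Reine Angew. Math.} \textbf{585} (2005), 173--235.

\bibitem{Tadic} M.~Tadi\'c, Classification of unitary representations in irreducible representations of general linear group (non-archimedean case), \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{19} (1986), 335--382.

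\bibitem{Vogan} D.~A. Vogan, Jr., The unitary dual of $\GL(n)$ over an archimedean field, \emph{Invent. Math.} \textbf{83} (1986), 449--505.

\bibitem{Zel} A.~V. Zelevinsky, Induced representations of reductive $p$-adic groups. II, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
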